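\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cond}{\xrightarrow{\;d\;}}
\newcommand{\dtv}{d_{\rm TV}}
\newcommand{\HH}{{\mathcal H}}

\begin{document}

\title{The Heavy-Traffic Limit Laws of Queues with Random Back-Offs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study an M/G/1 queue whose server may back off after any service, with a probability and for a duration that depend on the queue length. Bouman, Borst, Boxma and van Leeuwaarden found a heavy-traffic trichotomy for particular back-off functions and service times with finite variance. We prove the trichotomy for general monotone back-off rules and every service time distribution with finite mean, with a necessary and sufficient condition for each regime. We then show that, whatever centering and scaling are used, there are only two kinds of non-degenerate limit law. One is an explicit two-parameter family that extends the exponential, gamma and Mittag-Leffler limits. The other consists of spectrally positive stable laws, including the normal law. Regular variation is a conclusion here, not a hypothesis. For each of these laws, except the stable law of index one, we give necessary and sufficient conditions for convergence.
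\end{abstract}

\section{Introduction}

We study a single-server queue in which the server may take a vacation, or back off, whenever it completes a service. If the departing customer leaves $i$ customers behind, a vacation starts with probability $\psi(i)$. It may end, for instance, at a rate $f(j)$ that depends on the current queue length~$j$. The question is how the stationary queue length $L$ behaves as the traffic intensity $\rho$ tends to one.

The model is taken from Bouman, Borst, Boxma and van Leeuwaarden~\cite{BBBL}, who found three regimes for service times with finite variance. The scaled queue length is asymptotically exponential if $\psi$ decays geometrically or $f$ is convex and superlinear. It is asymptotically gamma if $\psi(i)=1/(i+1)$ or $f(i)=\nu i$. It tends to a constant if $\psi(i)=(i+1)^{-\xi}$ or $f(i)=\nu i^{\xi}$ with $0<\xi<1$. In each case only one of the two functions varies with the queue length, and the proofs rest on explicit solutions and comparisons. The authors single out the ratio $f/\psi$ as the relevant quantity, and note that a geometric $\psi$ is also harmless for heavy-tailed service times.

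Here the service time $B$ is only required to have a finite mean, which we take to be one. The back-off rule enters through $\delta(i)$, the mean number of arrivals between a departure that leaves $i$ customers and the next start of a service. Apart from regularity conditions on the vacations, we only assume that $\delta(i)$ decreases to zero. For the rule above, $\delta(i)\sim\psi(i)/f(i)$ when $\rho=1$. Put
\[
h(s)=\frac{\E\{\e^{-sB}-1+sB\}}{s},\qquad \eta(i)=\frac{\delta(i)}{h(1/i)} .
\]

Our first result, Theorem~\ref{tri}, is the trichotomy in this generality. The effect of the vacations vanishes, even in total variation, if and only if $\eta(i)\to0$. It dominates if and only if $\eta(i)\to\infty$. It is comparable with the ordinary M/G/1 queue length if and only if $\eta$ stays away from $0$ and~$\infty$. The critical rule is thus $h(1/i)$, which is of order $1/i$ only when $B$ has finite variance.

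The second result, Theorem~\ref{scal}, concerns scaling limits. Some multiple of $L$ has a non-degenerate limit if and only if $h$ is regularly varying with an index $\beta\in(0,1]$ and $\eta(i)$ has a finite limit~$c$. The limit $W_{\beta,c}$ has an explicit density, and the exponential and gamma laws of~\cite{BBBL} are the case $\beta=1$.

In the third regime we identify the fluctuations around the deterministic limit, which are normal or stable (Theorem~\ref{fluc}). Our main result, Theorem~\ref{class}, says that nothing else can happen. For any $B$, centering and scaling, a non-degenerate limit is an affine image of some $W_{\beta,c}$ or of a spectrally positive stable law with index in $[1,2]$.

Several parts of this picture have predecessors. Limits of stationary laws of near-critical Markov chains with square-integrable jumps are the subject of the theory of transient phenomena of Borovkov, Fayolle and Korshunov~\cite{BFK,Kor}. Our sufficient conditions for gamma and normal limits under finite variance should be seen as variants of that theory. Diffusion-scale limits for queues with state-dependent rates are obtained in~\cite{KMS,VM}. Without vacations, the Mittag-Leffler limit $W_{\beta,0}$ is found in Boxma and Cohen~\cite{BC}. Balkema, Kl\"uppelberg and Resnick~\cite{BKR} showed that a natural exponential family can only have normal or gamma limit laws. Our stationary laws do not form an exponential family, but we borrow the idea of comparing the limits along two nearby parameter values. What we add is the removal of the moment assumptions, the second and third regimes for infinite variance, and the converse statements.

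The model is motivated by queue-based random access in wireless networks, where logarithmic back-off functions give maximum stability~\cite{RSS}. Castiel et al.~\cite{CBMSW} proved a deterministic process limit for polynomial functions on a complete interference graph. For a single node, Corollary~\ref{cor} gives the stationary queue length and its fluctuations for both kinds of function.

Section~\ref{model} states the assumptions, and Section~\ref{exact} derives an exact identity for $L$ and introduces the laws $W_{\beta,c}$. Section~\ref{bounds} gives bounds that hold at every load. The limit theorems are proved in Section~\ref{HT} and discussed in Section~\ref{concl}. Two technical proofs are placed in Appendix~\ref{app}.

\section{Model description}\label{model}

The input is a Poisson stream of customers whose service times are independent copies of $B$, with $\E\{B\}=1$. The arrival rate is then $\rho\in[1/2,1)$, and we write $\eps=1-\rho$. A departure that leaves $i$ customers is followed by a vacation with probability $\psi(i)$, and $X_i$ is the number of arrivals during such a vacation. Its length may depend on $i$ and on these arrivals, but not on later ones. We require $\psi(0)=1$ and $X_0\ge1$. Let
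\[
\delta_\rho(i)=\psi(i)\E\{X_i\}.
\]
We set $\delta_\rho(x)=\delta_\rho(\lfloor x\rfloor)$ for real $x\ge0$, and $\delta_\rho(x)=\infty$ for $x<0$. Throughout we assume that there is a constant $K$ such that, for all $i\ge0$ and $\rho,\tilde\rho\in[1/2,1]$:
\begin{itemize}
\item[(A1)] $\E\{X_i(X_i-1)\}\le K\E\{X_i\}<\infty$;
\item[(A2)] the law of $X_i$ is continuous in $\rho$, and $\delta_\rho(i)\le\e^{K|\rho-\tilde\rho|}\delta_{\tilde\rho}(i)$;
\item[(A3)] $\delta_\rho(i)$ is non-increasing in $i$ and tends to zero.
\end{itemize}
Both back-off mechanisms of~\cite{BBBL} are covered.

\begin{example}\label{ex1}
Vacations are independent copies of a time $V>0$ with $\E\{V^2\}<\infty$, repeated while the system is empty, and $\psi$ decreases to zero. For $i\ge1$, $X_i$ is mixed Poisson and $\delta_\rho(i)=\rho r(i)$, where $r(i)=\psi(i)\E\{V\}$. The variable $X_0$ is $X_1$ conditioned to be positive. The assumptions follow directly.
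\end{example}

\begin{example}\label{ex2}
A vacation ends at rate $f(j)$ when $j$ customers are present. Here $f$ is non-decreasing with $f(0)=0<f(1)$, $\psi$ is non-increasing, and $r(i)=\psi(i)/f(i)\to0$. Then
\[
\PP\{X_i\ge n\}=\prod_{j=0}^{n-1}\frac{\rho}{\rho+f(i+j)} .
\]
All factors after the first are at most $1/(1+f(1))$, which gives (A1). The logarithmic derivative in $\rho$ lies in $[0,2n]$, which gives (A2). For $i\ge1$, summation yields $\E\{X_i\}=\rho\E\{1/f(i+X_i)\}$, so
\begin{equation}\label{sand}
\rho\E\{r(i+X_i)\}\le\delta_\rho(i)\le\rho r(i).
\end{equation}
The product is non-increasing in $i$, so (A3) holds too. Moreover $\delta_1(i)=(1+o(1))r(i)$, because either $f$ has a finite limit or $\PP\{X_i=0\}\to1$.
\end{example}

The service time enters through
\[
h(s)=\int_0^\infty(1-\e^{-sx})\PP\{B>x\}\,dx,\qquad \Delta(a)=h(2/a)-h(1/a),\qquad \eta(x)=\frac{\delta_1(x)}{h(1/x)} .
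\]
The function $h$ is increasing and concave with $h(0)=0$ and $h\le1$, and $s^2h'(s)=\E\{1-(1+sB)\e^{-sB}\}$ is increasing. Hence, for $y\ge1$,
\begin{equation}\label{hprop}
h(ys)\le yh(s),\qquad \Delta(a)/y\le\Delta(ya)\le y\Delta(a),\qquad h(1/a)=\sum_{k\ge1}\Delta(2^ka).
\end{equation}
In particular $1/a\le C\Delta(a)\le Ch(1/a)$ for $a\ge1$. Here and below $C$ is a positive constant that does not depend on $\rho$ and may change from line to line.

We say that $B$ \emph{has index} $\beta$ if $\beta\in(0,1]$ and $h$ is regularly varying at zero with index~$\beta$. By the standard Tauberian theorems~\cite{BGT}, for $\beta<1$ this means that $\PP\{B>x\}$ is regularly varying with index $-1-\beta$. If $\upsilon=\E\{B^2\}/2$ is finite, then $h(s)\sim\upsilon s$ and $B$ has index one.

Unless stated otherwise, limits are taken as $\rho\uparrow1$, and limits of $\eta$ at infinity. Two laws are of the same \emph{type} if they differ by an increasing affine map.

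\section{Exact analysis}\label{exact}

The queue length just after departures is a Markov chain with drift $\delta_\rho(i)-\eps$ in state~$i$. Any two states lead to a common state, so by (A3) and Foster's criterion there is a unique stationary law. It is also the law of the time-stationary queue length $L$; see~\cite[Section~3]{BBBL}.

Let $A$ be the number of arrivals during a service. Define $\hat A$ and a pair $(L^*,R)$ by
\[
\PP\{\hat A=k\}=\frac{\PP\{A>k\}}{\rho},\qquad \PP\{L^*=i,R=k\}=\frac{\PP\{L=i\}\psi(i)\PP\{X_i>k\}}{\eps}.
\]
Let $S$ be a sum of independent copies of $\hat A$, with $n\ge0$ terms with probability $\eps\rho^n$. The variables $L$, $(L^*,R)$, $A$, $\hat A$ and $S$ are taken independent. We write
\[
h_\rho(s)=\rho\E\{1-\e^{-s\hat A}\}=\rho h\big(\rho(1-\e^{-s})\big),\qquad\text{so that}\qquad \E\{\e^{-sS}\}=\frac{\eps}{\eps+h_\rho(s)} .
\]
The properties of $h$ give $h(s)/4\le h_\rho(s)/\rho\le h(s)$ for $s\le1$. They also give $h_\rho(s)\sim h(s)$ and $h_\rho'(s)\sim h'(s)$ as $\rho\uparrow1$ and $s\downarrow0$.

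\begin{lemma}\label{ident}
We have $\E\{\delta_\rho(L)\}=\eps$, $\E\{R+A\}\le K/2+1$, and
\begin{equation}\label{dec}
L\overset{d}{=}L^*+R+A+S .
\end{equation}
For every bounded function $g$ with Lipschitz constant ${\rm Lip}(g)$,
\begin{equation}\label{key}
\big|\E\{(\delta_\rho(L)-\eps)g(L)\}-\rho\E\{g(L)-g(L+\hat A)\}\big|\le C\eps\,{\rm Lip}(g).
\end{equation}
\end{lemma}

\begin{proof}
Write $G$ for generating functions. One step of the chain gives
\[
zG_L(z)=G_A(z)\Big(G_L(z)-\sum_i\PP\{L=i\}\psi(i)z^i(1-G_{X_i}(z))\Big).
\]
Rearranging and dividing by $1-z$,
\[
(1-\rho G_{\hat A}(z))G_L(z)=G_A(z)\sum_{i,k}\PP\{L=i\}\psi(i)\PP\{X_i>k\}z^{i+k}.
\]
Letting $z\uparrow1$ gives $\E\{\delta_\rho(L)\}=\eps$. So $(L^*,R)$ is well defined, \eqref{dec} holds, and $\E\{R\}\le K/2$ by~(A1). Comparing coefficients, $\E\{g(L)\}-\rho\E\{g(L+\hat A)\}=\eps\E\{g(L^*+R+A)\}$. Since $\E\{\delta_\rho(L)g(L)\}=\eps\E\{g(L^*)\}$, the difference in~\eqref{key} equals $\eps\E\{g(L^*)-g(L^*+R+A)\}$.
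\end{proof}

Here $Q=A+S$ is the queue length of the ordinary M/G/1 queue, and $L_I=L^*+R$ is the queue length during a vacation. Thus \eqref{dec} is the Fuhrmann--Cooper decomposition~\cite{FC}, derived for this model in~\cite{HM,BBBL}. We use it as a fixed-point equation, since the law of $L^*$ is that of $L$ weighted by $\delta_\rho/\eps$. In particular, by (A3),
\begin{equation}\label{tails}
\PP\{L^*>x\}\le\delta_\rho(x)/\eps,\qquad \PP\{L\le x\}\le\eps/\delta_\rho(x).
\end{equation}
So $L$ is tight when $\rho$ stays away from one. The transition probabilities are continuous in $\rho$ and the stationary law is unique, so the law of $L$ is continuous in~$\rho$.

We next solve the continuous version of the fixed-point equation. Let $\beta\in(0,1]$ and $c\ge0$. The function $\Lambda(z)=\Gamma(z)/\Gamma(z-\beta)$ increases from $0$ to $\infty$ on $[\beta,\infty)$. Let $\gamma$ solve $\Lambda(\gamma)=c$, and put
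\begin{equation}\label{series}
p_{\beta,c}(x)=C_{\beta,c}\sum_{n=0}^\infty\frac{(-1)^n\,x^{\gamma+n\beta-1}}{\prod_{j=1}^n(\Lambda(\gamma+j\beta)-c)},\qquad x>0,
\end{equation}
where $C_{\beta,c}$ is a normalizing constant. For $\beta=1$ this is the gamma density with shape $1+c$. For $c=0$ it is the Mittag-Leffler density $q$, which has Laplace transform $1/(1+s^\beta)$, is positive and decreasing, and satisfies $q(x)\sim x^{\beta-1}/\Gamma(\beta)$ as $x\downarrow0$; see~\cite{Pil}. Series of this form also occur in Patie's work on self-similar processes~\cite{Pat}.

\begin{lemma}\label{fixed}
Let $c>0$ and $k(x)=cx^{-\beta}$. Then \eqref{series} defines a probability density, and it is the only probability density $p$ on $(0,\infty)$ with $p=q*(kp)$.
\end{lemma}

The proof is in Appendix~\ref{app}. We write $W_{\beta,c}$ for a random variable with density~\eqref{series}. The first two terms of the series show that different pairs $(\beta,c)$ give different types.

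\section{Bounds}\label{bounds}

We first locate $S$ and show that small shifts hardly change its law.

\begin{lemma}\label{Sb}
Let $x\ge1$ and $u=\eps/h(1/x)$. Then $\PP\{S\le x\}\le22u$ and $\PP\{S>x\}\le2/u$. Both probabilities are at least a constant $\kappa(u)>0$ that depends only on~$u$. Furthermore $\sup_j\PP\{S=j\}\to0$. For an integer $n\ge1$ and an integer-valued $N\ge0$ independent of $S$,
\begin{equation}\label{shift}
\dtv(S+N,S)\le\PP\{S<n\}+\E\{\min(2N/n,1)\}.
\end{equation}
\end{lemma}

\begin{proof}
The upper bounds follow from $u/(1+u)\le\E\{\e^{-S/x}\}\le8u$ and Markov's inequality. In the same way, a sum of $n$ copies of $\hat A$ exceeds $x$ with probability at most $1/2$ if $n\le1/(4h(1/x))$, and at least $1/2$ if $n\ge8/h(1/x)$. The number of terms in $S$ lies in these two ranges with probabilities at least $1-\e^{-u/4}$ and $\e^{-18u}$. This gives $\kappa(u)$.

By the Pollaczek--Khinchin formula, $S$ is distributed as the maximum of a random walk with steps $A-1$ started at zero. Let $q_j$ be the probability that the walk reaches $[j,\infty)$ before it hits~$-1$. Then $q_j$ is non-increasing, and $q_j\le1/(j+1)$ by optional stopping. Restarting the walk at $-1$ gives $\PP\{S\le j-1\}=(1-q_j)\PP\{S\le j\}$, that is,
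\[
\PP\{S=j\}=q_j\PP\{S\le j\}.
\]
As $S\to\infty$ in probability, this tends to zero uniformly in~$j$. It is a product of two monotone sequences, so its total variation over $j\ge n$ is at most $2q_n\le2/n$. Hence
\[
\dtv(S+k,S)=\sum_j(\PP\{S=j\}-\PP\{S=j+k\})^+\le\PP\{S<n\}+2k/n,
\]
and \eqref{shift} follows.
\end{proof}

Let $b=b_\rho=\min\{i:\delta_\rho(i)\le\eps\}$ be the level at which the drift changes sign.

\begin{lemma}\label{conc}
For all $a\ge1$,
\[
\E\big\{|\delta_\rho(L)-\eps|\min(|L-b|/a,1)\big\}\le Ch(1/a).
\]
\end{lemma}

\begin{proof}
Apply \eqref{key} to $g(i)=\max(-1,\min(1,(b-i)/a))$. Then $(\delta_\rho(i)-\eps)g(i)\ge0$, and $g(L)-g(L+\hat A)\le\min(\hat A/a,2)\le3(1-\e^{-\hat A/a})$.
\end{proof}

\section{Heavy-traffic results}\label{HT}

\subsection{The three regimes}

We compare the two independent terms $L_I$ and $Q$ of~\eqref{dec}. Let $p_\rho=\PP\{L_I>Q\}$.

\begin{theorem}\label{tri}
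For every service time distribution with finite mean:

{\rm(i)} $\eta\to0$ is equivalent to each of $p_\rho\to0$, $L_I/Q\to0$ in probability, and $\dtv(L,Q)\to0$.

{\rm(ii)} $0<\liminf\eta\le\limsup\eta<\infty$ is equivalent to $0<\liminf p_\rho\le\limsup p_\rho<1$.

{\rm(iii)} $\eta\to\infty$ is equivalent to each of $p_\rho\to1$ and $L_I/Q\to\infty$ in probability.
\end{theorem}

\begin{proof}
Since $R+A$ has bounded mean, Lemma~\ref{Sb} allows us to replace $L_I$ by $L^*$ and $Q$ by $S$ everywhere, also in $p_\rho$. For $u>0$ let $n_u$ solve $\eps/h(1/n_u)=u$. As $\rho\uparrow1$, $n_u$ runs through all large real numbers, and by (A2) $\delta_\rho(n_u)/\eps$ is eventually within a factor $2$ of $\eta(n_u)/u$. For $M\ge1$, \eqref{hprop}, \eqref{tails} and Lemma~\ref{Sb} give
\begin{align}
\PP\{L^*>n_u\}&\le2\eta(n_u)/u,&\PP\{S\le Mn_u\}&\le22Mu,\label{t1}\\
\PP\{L\le n_u\}&\le2u/\eta(n_u),&\PP\{S>n_u/M\}&\le2M/u.\label{t2}
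\end{align}
Take $u=M^{-2}$ in \eqref{t1}, and let first $\rho\uparrow1$ and then $M\to\infty$. If $\eta\to0$, we get $L^*/S\to0$, and also $\dtv(L,S)\to0$ by \eqref{shift} with $n=\lfloor Mn_u\rfloor$. If $\liminf\eta=0$, the same argument along a sequence gives $\liminf p_\rho=0$. Likewise, \eqref{t2} with $u=M^2$ shows that $L^*/S\to\infty$ if $\eta\to\infty$, and that $\limsup p_\rho=1$ if $\limsup\eta=\infty$.

Next, if $\eta(n_u)\le u/4$, then $1-p_\rho\ge\PP\{L^*\le n_u\}\PP\{S>n_u\}\ge\kappa(u)/2$. So $\liminf\eta<\infty$ implies $\liminf p_\rho<1$, and $\limsup\eta<\infty$ implies $\limsup p_\rho<1$.

Finally, let $x=n_{1/200}$, $y=n_8$ and $p^*=\PP\{L^*>x\}$. Then $\PP\{x<S\le y\}\ge1/2$, so by~\eqref{dec}
\[
p^*\ge\frac{\delta_\rho(3y)}{\eps}\,\PP\{x<L\le3y\}\ge\frac{\eta(3y)}{48}\Big(\frac{1-p^*}{2}-o(1)\Big).
\]
Thus $p^*\ge\min(\eta(3y),1)/240$ eventually. Both $p_\rho$ and $\PP\{S\le x\}-\PP\{L\le x\}$ are at least $p^*\PP\{S\le x\}\ge p^*\kappa(1/200)$. Hence each of $p_\rho\to0$ and $\dtv(L,S)\to0$ implies $\eta\to0$, and $\liminf\eta>0$ implies $\liminf p_\rho>0$. These implications together prove the theorem.
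\end{proof}

\subsection{Scaling limits}

\begin{theorem}\label{scal}
There are constants $a_\rho>0$ such that $L/a_\rho$ has a non-degenerate limit in distribution if and only if $B$ has an index $\beta\in(0,1]$ and $\eta\to c$ for some $c\in[0,\infty)$. In that case
\[
L/a_\rho\cond W_{\beta,c},\qquad\text{where } h(1/a_\rho)=1-\rho .
\]
\end{theorem}

\begin{proof}
We write $a=a_\rho$ and begin with sufficiency. The Laplace transform of $S/a$ tends to $1/(1+s^\beta)$, and $\delta_\rho(ax)/\eps\to k(x)=cx^{-\beta}$ locally uniformly on $(0,\infty)$. By \eqref{tails}, $L^*/a$ is tight, and it tends to zero if $c=0$, which settles that case.

Let $c>0$ and let $\nu$ be a subsequential limit law of $L^*/a$. By \eqref{dec}, the limit of $L/a$ has density $p=q*\nu$. By the definition of $L^*$, $\nu$ has density $kp$ on $(0,\infty)$. Since $kp\ge\nu(\{0\})kq$ and $kq$ is not integrable at zero, $\nu(\{0\})=0$. So $p=q*(kp)$, and Lemma~\ref{fixed} identifies~$p$.

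For necessity, let $L/a\cond W$ with $W$ non-degenerate, and $F(s)=\E\{\e^{-sW}\}$. We may replace $a$ by the equivalent solution of $\E\{\e^{-L/a}\}=F(1)$. This is continuous in $\rho$ and tends to infinity, so it takes all large values.

\emph{Step 1: $\eta$ is bounded.} By \eqref{key}, $\E\{(\delta_\rho(L)-\eps-h_\rho(s))\e^{-sL}\}=O(s)$. We use this for $s=1/a$ and $s=2/a$. If $L'$ is an independent copy of $L$, we obtain
\[
\E\big\{(\delta_\rho(L)-\delta_\rho(L'))(\e^{-L/a}-\e^{-L'/a})\e^{-(L+L')/a}\big\}\le C\Delta(a).
\]
The integrand is non-negative by (A3). Choose $w>0$ and $\theta>1$ such that $\PP\{W<w\}$ and $\PP\{W>\theta w\}$ are positive. Then $\delta_\rho(wa)-\delta_\rho(\theta wa)\le C\Delta(a)$ for $\rho$ near one. Given a large $n$, choose $\rho_0<\rho_1<\cdots$ with $wa_{\rho_j}=\theta^jn$. By (A2),
\[
\delta_{\rho_j}(\theta^jn)\le C\Delta(\theta^jn)+\e^{K(\rho_{j+1}-\rho_j)}\delta_{\rho_{j+1}}(\theta^{j+1}n).
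\]
Iterating and using \eqref{hprop}, we get $\delta_1(n)\le C\sum_j\Delta(\theta^jn)\le Ch(1/n)$.

\emph{Step 2: $B$ has an index.} Let $z_\rho(s)=h(s/a)/\eps$. Taking Laplace transforms in \eqref{dec} shows that $\limsup z_\rho(s)\le1/F(s)-1$ and
\begin{equation}\label{zz}
F(s)z_\rho(s)=\E\{1-\e^{-sW}\}-\E\{1-\e^{-sL^*/a}\}+o(1).
\end{equation}
By Step~1, $\delta_\rho(Ma)/\eps\le Cz_\rho(1/M)$. So $\bar k(M)=\limsup\delta_\rho(Ma)/\eps$ is finite and tends to zero as $M\to\infty$. Also $\liminf z_\rho(1)>0$, since otherwise $S/a$ and $L^*/a$ would both tend to zero along a sequence.

Fix $t\in(0,1)$. For every $s>0$, the ratio $z_\rho(ts)/z_\rho(s)$ has the same upper and lower limits as $h(tv)/h(v)$ has for $v\downarrow0$. We show that these limits agree by letting $s\downarrow0$.

Suppose $\E\{W\}=\infty$, so that $s=o(1-F(s))$. For every $M$,
\[
\limsup\E\{1-\e^{-sL^*/a}\}\le sM+\bar k(M)(1-F(s)).
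\]
By \eqref{zz}, the upper and lower limits of $z_\rho(s)$ are then both asymptotic to $1-F(s)$ as $s\downarrow0$, which suffices.

Suppose $\E\{W\}<\infty$, and let $u_s(x)=(1-\e^{-sx})/s$. The function $u_{ts}-u_s$ is bounded, lies between $0$ and $x-u_s(x)$, and is at most $s$ on $[0,1]$. So \eqref{zz} gives
\[
\limsup\Big|\frac{F(ts)z_\rho(ts)}{ts}-\frac{F(s)z_\rho(s)}{s}\Big|\le s+(1+\bar k(1))\E\{W-u_s(W)\},
\]
which vanishes as $s\downarrow0$. Since $z_\rho(s)/s\ge z_\rho(1)$ for $s\le1$, it follows that $h(tv)/h(v)\to t$.

In both cases $h$ is regularly varying. Its index $\beta$ is at most one by concavity. It is positive because $\liminf z_\rho(1)>0$ while $\limsup z_\rho(s)\to0$ as $s\downarrow0$.

\emph{Step 3: $\eta$ converges.} Every sequence of values of $\rho$ has a subsequence along which $z_\rho(1)\to z\in(0,\infty)$, the law of $L^*/a$ tends to some $\nu$, and $\delta_\rho(ax)/\eps$ tends to a non-increasing function $k(x)$ at its continuity points. Here $k(\infty)=0$. By \eqref{dec}, $W$ has a density $p$ that is positive to the right of $w_-=\inf\operatorname{supp}W$, and $\nu$ has density $kp$ on $(0,\infty)$.

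The signed measure $(\nu(dx)-p(x)dx)/z$ has Laplace transform $s^\beta F(s)$. So $(k-1)/z$ is the same for all subsequences, almost everywhere on $(w_-,\infty)$. Letting $x\to\infty$ shows that $z$ is the same, and hence so is~$k$. At a continuity point $x>w_-$ we get $\eta(ax)\to k(x)x^\beta/z$ as $\rho\uparrow1$. Since $ax$ takes all large values, $\eta$ converges.
\end{proof}

The implications from $\eta\to0$ in Theorem~\ref{tri} and from $\eta\to c$ in Theorem~\ref{scal} do not need monotonicity. It is enough to replace $\delta_\rho(x)$ by $\sup_{i>x}\delta_\rho(i)$ in the first bound of~\eqref{tails}.

Scaling limits also carry over to the sojourn time $T$ under service in order of arrival. A departing customer leaves behind exactly the arrivals during $T$, and $T\to\infty$ in probability. So $L/T\to1$ in probability by the strong law for the Poisson process.

\subsection{Centered limits}

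Let $Z_\beta$ be the spectrally positive stable variable of index $1+\beta$ with
\[
\E\{\e^{-sZ_\beta}\}=\exp\big(s^{1+\beta}/(1+\beta)\big)\quad(0<\beta\le1),\qquad \E\{\e^{-sZ_0}\}=\exp(s\log s).
\]
Thus $Z_1$ is standard normal.

\begin{theorem}\label{fluc}
{\rm(i)} Suppose that $b_\rho\to\infty$ and
\begin{equation}\label{steep}
\frac{|\delta_\rho(tb_\rho)-\eps|}{h(1/b_\rho)}\to\infty\qquad\text{for all }t>0,\ t\ne1 .
\end{equation}
Then $L/b_\rho\cond1$. If $B$ has an index, these conditions are also necessary for $L/a_\rho\cond1$ to hold with some constants $a_\rho$.

{\rm(ii)} Suppose that $B$ has index $\beta$ and that, for some $a_\rho\to\infty$,
\begin{equation}\label{lin}
\frac{\delta_\rho(b_\rho+a_\rho x)-\eps}{h(1/a_\rho)}\to-x\qquad\text{for all }x\in\R .
\end{equation}
Then $(L-b_\rho)/a_\rho\cond Z_\beta$.
\end{theorem}

\begin{theorem}\label{class}
Let $B$ be any service time with finite mean. Suppose that $(L-m_\rho)/a_\rho\cond W$ for some constants $m_\rho\in\R$ and $a_\rho>0$, where $W$ is non-degenerate.

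{\rm(i)} If $W$ is bounded below, then $B$ has an index $\beta$, $\eta$ has a finite limit $c$, and $W$ is of the type of $W_{\beta,c}$.

{\rm(ii)} Otherwise $W$ is of the type of $Z_\beta$ for some $\beta\in[0,1]$, and $\Delta$ is regularly varying with index $-\beta$. If $\beta>0$, then $B$ has index $\beta$ and \eqref{lin} holds for a constant multiple of~$a_\rho$.
\end{theorem}

Both proofs use subsequential limits of~\eqref{key}. For constants $m=m_\rho$ and $a=a_\rho\to\infty$, put
\[
W_\rho=\frac{L-m}{a},\qquad \phi_a(s)=\frac{h(s/a)-h(1/a)}{\Delta(a)},\qquad D_\rho(x)=\frac{\delta_\rho(m+ax)-\eps-h_\rho(1/a)}{\Delta(a)} .
\]
If $W_\rho\cond W$, we write $P$ for the law of $W$ and $w_\pm\in[-\infty,\infty]$ for the endpoints of its support. We also put $F(s)=\E\{\e^{-sW}\}\le\infty$ for $s>0$.

\begin{proposition}\label{pair}
Let $W_\rho\cond W$ along a sequence. Along a subsequence, $D_\rho$ tends to a non-increasing function $D:\R\to[-\infty,\infty]$ at its continuity points, and
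\[
\phi_a(s)\to\phi(s)=\sigma(s-1)+\int_0^\infty(\e^{-y}-\e^{-sy})\ell(y)\,dy,\qquad s>0,
\]
where $\sigma\ge0$, $\ell\ge0$ is non-increasing, and $\phi(2)=1$. For $g\in C^1_c(\R)$,
\begin{equation}\label{gen}
\E\{D_\rho(W_\rho)g(W_\rho)\}\to\E\{\HH g(W)\},
\end{equation}
where
\[
\HH g(x)=-\sigma(g(x)+g'(x))+\int_0^\infty(\e^{-y}g(x)-g(x+y))\ell(y)\,dy.
\]
If $D$ is finite on some open interval, then:

{\rm(a)} There is a locally finite signed measure $\mu$ with $\int g\,d\mu=\E\{\HH g(W)\}$. On an open interval, $D\ge v$ implies $\mu\ge vP$, and $D\le v$ implies $\mu\le vP$, for any $v\in\R$. Also $\mu=0$ on $(-\infty,w_-)$.

{\rm(b)} If $\phi(s)<D(-\infty)$, then $F(s)<\infty$. If $F(s)<\infty$, then $\int\e^{-sx}\mu(dx)=\phi(s)F(s)$, and the integral converges absolutely.

\noindent If $W$ is non-degenerate, then $D$ is finite on $(w_-,w_+)$, and:

{\rm(c)} $D(-\infty)>\phi(0+)$. If $\phi(0+)$ is finite, then also $D(+\infty)<\phi(0+)$.

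{\rm(d)} $P$ and $\phi$ determine $D$ on $(w_-,\infty)$, apart from countably many points.

{\rm(e)} If $\phi(\infty)=\infty$, then $D=+\infty$ on $(-\infty,w_-)$.
\end{proposition}

We call $(\phi,D)$ a \emph{limit pair}. Note that $\phi'(s)\ge C^{-1}s^{-2}$ for $s\ge1$. By (a), the density $d\mu/dP$ lies between $D(x+)$ and $D(x-)$ on any open interval where $D$ is finite. The proposition is proved in Appendix~\ref{app}.

\begin{proof}[Proof of Theorem~\ref{fluc}]
(i) For $0<t<1$, Lemma~\ref{conc} and \eqref{steep} give
\[
\PP\{|L-b|\ge tb\}\le\frac{Ch(1/(tb))}{\min_\pm|\delta_\rho((1\pm t)b)-\eps|}\to0 .
\]
Conversely, let $B$ have index $\beta$ and let $L/a\cond1$. Take a limit pair with $m=0$, so that $\phi(s)=(s^\beta-1)/(2^\beta-1)$. Let $g(x)=\e^{-s(x-1)}\chi(x)$, where $0\le\chi\le1$ is smooth, equals one near $1$, and has small support. Then $g(1)=1$, and $\HH g(1)\to\pm\infty$ as $s\to\pm\infty$. By \eqref{gen}, $D$ is unbounded both above and below in every neighborhood of~$1$. So $D=+\infty$ to the left of $1$ and $D=-\infty$ to the right. As $h(1/a)$ and $\Delta(a)$ are of the same order, $b/a\to1$ and \eqref{steep} holds.

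(ii) Take $m=b$. Lemma~\ref{conc} gives $\limsup\PP\{|W_\rho|\ge M\}\le C/M$ for $M\ge1$, so $W_\rho$ is tight. Every limit pair has $\phi(s)=(s^\beta-1)/(2^\beta-1)$ and $D(x)=(-x-1)/(2^\beta-1)$. By (a) and (b), $F$ is finite and $F'(s)=s^\beta F(s)$. Since $F(0+)=1$, the limit is $Z_\beta$.
\end{proof}

For the rest of this subsection we are in the setting of Theorem~\ref{class}. Let $L'$ and $W'$ be independent copies of $L$ and $W$. We may replace $a_\rho$ and $m_\rho$ by the equivalent constants that solve
\[
\E\{\e^{-|L-L'|/a}\}=\E\{\e^{-|W-W'|}\},\qquad \E\{\arctan((L-m)/a)\}=\E\{\arctan W\}.
\]
These are continuous on some interval $[\rho_0,1)$. Also $a_\rho\to\infty$, because $\sup_j\PP\{L=j\}\to0$ by \eqref{dec} and Lemma~\ref{Sb}. By Proposition~\ref{pair}, $D_\rho(w)$ stays bounded as $\rho\uparrow1$ for each $w\in(w_-,w_+)$.

The next lemma compares two sequences of loads. Quantities that belong to the second sequence carry a tilde.

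\begin{lemma}\label{two}
Let $\rho,\tilde\rho\to1$ along sequences with $\tilde a/a\to\alpha\in(0,\infty)$ and $(\tilde m-m)/a\to\tau\in\R$. Let the first sequence have limit pair $(\phi,D)$.

{\rm(i)} If the intervals $(w_-,w_+)$ and $(\alpha w_-+\tau,\alpha w_++\tau)$ intersect, then $\tilde\rho-\rho=O(\Delta(a))$.

{\rm(ii)} If $(\tilde\rho-\rho)/\Delta(a)\to t\in\R$, then $(\tilde L-m)/a\cond\alpha W+\tau$ with limit pair $(\phi,D+t)$. In its own normalization the second sequence has
\[
\tilde D(x)=\frac{D(\alpha x+\tau)+t-\phi(1/\alpha)}{\Delta_\alpha},\qquad \Delta_\alpha=\phi(2/\alpha)-\phi(1/\alpha)=\lim\frac{\Delta(\alpha a)}{\Delta(a)} .
\]
\end{lemma}

\begin{proof}
Clearly $(\tilde L-m)/a\cond\alpha W+\tau$. Replace $\rho$ by $\tilde\rho$ in the numerator of $D_\rho(x)$, keeping $m$ and $a$ fixed. By (A2) and the bound $|\partial h_\rho(s)/\partial\rho|\le2h(s)$, the numerator changes by
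\[
(\tilde\rho-\rho)\big(1+O(\delta_\rho(m+ax))+O(h(1/a))\big).
\]
Here $\delta_\rho(m+ax)=o(1)+\Delta(a)D_\rho(x)$. If $x$ lies in both intervals, then both numerators are $O(\Delta(a))$ by Proposition~\ref{pair}, which proves~(i). In (ii), $D_\rho(x)$ is replaced by $(1+o(1))D_\rho(x)+t+o(1)$. The formula for $\tilde D$ is a change of normalization.
\end{proof}

In the next two proofs we pass to subsequences without further comment.

\begin{proof}[Proof of Theorem~\ref{class}(ii)]
Here $w_-=-\infty$, so Lemma~\ref{two}(i) always applies.

\emph{Step 1: in Lemma~\ref{two}(ii), $t\ge0$ implies $\alpha\le1$.} Suppose that $t\ge0$ and $\alpha>1$. Let $s^*=\sup\{s:\phi(s)<D(-\infty)\}$, which is positive by~(c). By (a) and (b), $F$ is finite on $(0,s^*)$ and infinite on $(s^*,\infty)$. The corresponding threshold for $\alpha W+\tau$ is $s^*/\alpha$. Computed from the pair $(\phi,D+t)$, it is at least~$s^*$. Hence $s^*=\infty$.

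Choose $w_0<w_+$ such that $\alpha w+\tau<w$ for all $w\le w_0$. Apply (b) to $W$ with argument $\alpha s$, and to $\alpha W+\tau$ with argument~$s$. As $s\to\infty$,
\begin{align*}
\phi(\alpha s)F(\alpha s)&\le\E\{D(W-)\e^{-\alpha sW};W<w_0\}+O(\e^{-\alpha sw_0}),\\
\phi(s)F(\alpha s)&\ge\E\{D((\alpha W+\tau)+)\e^{-\alpha sW};W<w_0\}-O(\e^{-\alpha sw_0}).
\end{align*}
The second expectation is at least the first, so $(\phi(\alpha s)-\phi(s))F(\alpha s)=O(\e^{-\alpha sw_0})$. This is impossible, since $\phi(\alpha s)-\phi(s)\ge C^{-1}/s$ and $F(\alpha s)\ge C^{-1}\e^{-\alpha s(w_0-1)}$.

\emph{Step 2: the drift is affine when a scale is first reached.} Take any sequence $a\to\infty$. Let $\rho$ be the smallest load with $a_\rho=a$, and let $(\phi,D)$ be a limit pair. For $0<\zeta<1/2$, let $\tilde\rho$ be the largest load below $\rho$ with
\[
|\tilde a/a-1|+|\tilde m-m|/a=\zeta.
\]
It exists by continuity, and it tends to one because $\tilde a\ge a/2$. The choice of $\rho$ gives $\alpha\le1$. Step~1, with the two sequences interchanged, gives $\alpha\ge1$. So $\alpha=1$ and $|\tau|=\zeta$.

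Both sequences now have the same $P$ and $\phi$. By (d) and Lemma~\ref{two}, $D(x+\tau)+t=D(x)$ for all but countably many $x\in\R$. Hence the monotone function $D$ is finite, and lies within $|t|$ of an affine function of slope $-t/\tau$. This slope cannot depend on $\zeta$, so $|t|\to0$ as $\zeta\downarrow0$. Thus $D(x)=v_0-v_1x$ with $v_1\ge0$.

\emph{Step 3: identification.} If $v_1=0$, then (b) and (c) would make $\phi$ constant near zero. So $v_1>0$, $F$ is finite, and $\phi=v_0+v_1F'/F$. Since $\phi(1)=0$ and $\phi(2)=1$, the function $\phi$ is determined by $W$ alone. The sequence of scales was arbitrary, so $\phi_a\to\phi$ as $a\to\infty$.

We now use de Haan's theorem~\cite[Theorem~B.2.1]{dHF}. It states that if $U$ is measurable, $\Delta$ is positive, and $(U(ax)-U(a))/\Delta(a)$ has a non-constant finite limit for all $x>0$, then this limit is a multiple of $x^\xi-1$ for some $\xi\ne0$, or of $\log x$. With $U(a)=h(1/a)$ it gives
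\[
\phi(s)=\frac{s^\beta-1}{2^\beta-1}
\]
for some real $\beta$, read as $\log_2s$ if $\beta=0$. Then $\Delta_\alpha=\alpha^{-\beta}$, so $\Delta$ is regularly varying with index $-\beta$. We have $\beta\ge0$ because $\Delta\to0$, and $\beta\le1$ by concavity. Integrating $F'/F=(\phi-v_0)/v_1$ shows that $W$ is of the type of~$Z_\beta$.

If $\beta>0$, then \eqref{hprop} gives $h(1/a)\sim\Delta(a)/(2^\beta-1)$, so $B$ has index~$\beta$. By (d), all sequences of loads give the same affine~$D$. So $(\delta_\rho(m+ax)-\eps)/h(1/a)$ tends to a strictly decreasing affine function, and $(b-m)/a$ tends to its zero. Multiplying $a$ by a suitable constant yields~\eqref{lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}(i)]
Replacing $m$ by $m+w_-a$, we may assume that $w_-=0$. We show that $m_\rho=o(a_\rho)$, after which Theorem~\ref{scal} applies. Fix $0<w_1<w_2<w_+$ and a constant $C_0$ with $|D_\rho(w_1)|,|D_\rho(w_2)|\le C_0$ for all $\rho$ near one. Call a sequence of scales $a_n\to\infty$ \emph{good} if every limit $\phi$ of $\phi_{a_n}$ has $\phi(\infty)=\infty$. This property survives multiplication of $a_n$ by factors bounded away from $0$ and~$\infty$.

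\emph{Step 1: at good scales the center does not move.} Let $(a_n)$ be good, let $M\ge1$, and let $I_n$ be closed intervals of loads on which $a_n\le a_\rho\le Ma_n$. We claim that $m_\rho$ has oscillation $o(a_n)$ on $I_n$, and that $I_n$ has length $O(\Delta(a_n))$.

First observe that $\phi(\infty)=\infty$ forces $\tau=0$ in Lemma~\ref{two}(ii). Indeed, by (e), the half-line on which $D$ and $D+t$ equal $+\infty$ ends both at $0$ and at~$\tau$.

Choose $\theta>1$ and $\zeta>0$ such that the intervals in Lemma~\ref{two}(i) intersect whenever $1/\theta\le\alpha\le\theta$ and $|\tau|\le\zeta$. If the first claim fails, we can decrease $\zeta$ and shrink $I_n$ so that the oscillation equals $\zeta a_n$. By continuity of $a_\rho$, any two points of $I_n$ are joined by a chain of boundedly many points of $I_n$ whose successive scales differ by a factor at most~$\theta$. Each link has $\tau=0$, so the oscillation is $o(a_n)$, a contradiction. The second claim follows by applying Lemma~\ref{two}(i) along such a chain between the endpoints of~$I_n$.

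\emph{Step 2: all sequences of scales are good.} Call $a$ a \emph{record} if $\Delta(a)=\min_{1\le y\le a}\Delta(y)$. There are arbitrarily large records, since $\Delta$ is positive, continuous and tends to zero. A sequence of records tending to infinity is good, because along it $\phi(2^{k+1})-\phi(2^k)\ge1$ for all $k\ge0$.

Take such a sequence $a$. Let $\rho$ be the largest load with $a_\rho=a$, and let $(\phi,D)$ be a limit pair. For $\alpha\ge1$, let $\tilde\rho$ be the first load from $\rho$ onwards with $\tilde a=\alpha a$. Step~1 applies to $[\rho,\tilde\rho]$, so Lemma~\ref{two}(ii) holds with $\tau=0$. Consequently $D$ decreases by at most $2C_0\Delta_\alpha$ on the interval $(\alpha w_1,\alpha w_2)$. Put
\[
\Phi_k=\sum_{j=0}^k\Delta_{2^j}=1-\phi(2^{-k}).
\]
Cover $(w_1,\infty)$ by such intervals, with $\alpha$ in a geometric progression, and use \eqref{hprop}. This gives
\[
-D(x)\le C\Phi_k(1+2^{-k}x),\qquad x\ge0,\ k\ge0,
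\]
where $C$ does not depend on the sequence of records.

Let $s=2^{-k}$ with $k\ge1$. By (b) at $s$ and $2s$, by (a), and since $\phi(s)\le0$,
\begin{align*}
(\Phi_k-\Phi_{k-1})F(2s)&=\int(\e^{-sx}-\e^{-2sx})\,(\phi(s)P-\mu)(dx)\\
&\le C\Phi_k\,\E\{(\e^{-sW}-\e^{-2sW})(1+sW)\}.
\end{align*}
The sum over $k$ of the last expectation is bounded by an absolute constant, and $F(2s)\ge F(1)$. So $\sum_k(1-\Phi_{k-1}/\Phi_k)\le C$. Since $\Phi_0=1$ and $\Phi_k\le3\Phi_{k-1}$, it follows that $\sum_{j\ge0}\Delta_{2^j}\le C_1$. The constant $C_1$ is again independent of the sequence.

Fix an integer $J>2C_1$. For every large record $a$ there must be some $j\le J$ with $\Delta(2^ja)\le\Delta(a)/2$. A minimizer of $\Delta$ on $[a,2^Ja]$ is then a new record, at which $\Delta$ has at least halved. Iterating and using \eqref{hprop}, we obtain
\begin{equation}\label{decay}
\Delta(ya)\le Cy^{-1/J}\Delta(a),\qquad a,y\ge1 .
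\end{equation}
Hence every sequence of scales is good. By \eqref{hprop} and dominated convergence, we also have $h(1/a)/\Delta(a)\to-\phi(0+)<\infty$ whenever $\phi_a\to\phi$.

\emph{Step 3: the scale cannot drop by a large factor.} There are $w_3,\zeta>0$ such that
\[
\delta_\rho(m+aw_3)-\eps\le-\zeta\Delta(a)\qquad\text{for all $\rho$ near one.}
\]
Otherwise some limit pair would have $D\ge\phi(0+)$ everywhere, contrary to~(c).

Let $M>2w_3/w_1$, and suppose that there are $\rho<\tilde\rho$ tending to one with $\tilde a\le a/M$. By shrinking $[\rho,\tilde\rho]$ we may assume that $\tilde a=a/M$ and that the scale stays in $[a/M,a]$ in between. Step~1 gives $\tilde m-m=o(a)$, so eventually $\tilde m+\tilde aw_3\le m+aw_1$. Then
\[
-\zeta\Delta(a/M)\ge\delta_{\tilde\rho}(m+aw_1)-\tilde\eps\ge\delta_\rho(m+aw_1)-\eps\ge-C_0\Delta(a).
\]
The middle inequality follows from (A2), because $\delta_\rho(m+aw_1)\to0$. For large $M$ this contradicts~\eqref{decay}.

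Fix such an $M$. For large $k$, the scale stays in $[2^k/M,2^{k+1}]$ between its first visits to $2^k$ and to $2^{k+1}$. By Step~1, $m_\rho$ varies by $o(2^k)$ there. Summing over $k$ gives $m_\rho=o(a_\rho)$.
\end{proof}

\subsection{Explicit back-off functions}

We return to the two examples, where $r=\psi\,\E\{V\}$ and $r=\psi/f$, respectively.

\begin{corollary}\label{cor}
Consider Example~\ref{ex1} or Example~\ref{ex2}.

{\rm(i)} Let $\upsilon=\E\{B^2\}/2<\infty$. Some multiple of $L$ has a non-degenerate limit if and only if $i\,r(i)\to c<\infty$. In that case $(1-\rho)L$ tends to the gamma law with shape $1+c/\upsilon$ and rate $1/\upsilon$. Every other non-degenerate limit under centering and scaling is normal or an affine image of this one.

{\rm(ii)} Let $B$ have index $\beta$. Suppose that $r$ extends to a $C^1$ function such that $-r'$ is positive and regularly varying, and $x|r'(x)|/h(1/x)\to\infty$. Define $x_\rho$ and $a_\rho$ by $\rho r(x_\rho)=1-\rho$ and $a_\rho|r'(x_\rho)|=h(1/a_\rho)$. Then $a_\rho=o(x_\rho)$ and $(L-x_\rho)/a_\rho\cond Z_\beta$.
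\end{corollary}

\begin{proof}
Part (i) follows from Theorems~\ref{scal} and~\ref{class}, as $\eta(i)=(1+o(1))\,i\,r(i)/\upsilon$.

In (ii), $-r'$ is integrable, so its index is at most $-1$ and $a_\rho\to\infty$. If $a_\rho\ge\zeta x_\rho$ with $\zeta\in(0,1)$, then $x_\rho|r'(x_\rho)|\le\zeta^{-2}h(1/x_\rho)$, so $a_\rho=o(x_\rho)$. Regular variation and \eqref{sand} now give, for fixed $x$,
\[
\delta_\rho(x_\rho+a_\rho x)-\eps=-(x+o(1))a_\rho|r'(x_\rho)|+O(|r'(x_\rho)|)=-(x+o(1))h(1/a_\rho).
\]
So $b_\rho=x_\rho+o(a_\rho)$, \eqref{lin} holds, and Theorem~\ref{fluc}(ii) applies.
\end{proof}

Part (ii) covers $r(i)=(i+1)^{-\xi}$ for $0<\xi<\beta$. It also covers $r(i)=1/\log(i+\e)$, for which $x_\rho=\e^{\rho/(1-\rho)}-\e$. With finite variance, the fluctuations in this logarithmic case are normal with $a_\rho\sim\sqrt{\upsilon x_\rho}/(1-\rho)$.

With finite variance the means converge too, so $L$ may be scaled by $\E\{L\}$ as in~\cite{BBBL}. In part~(i), $\eps\E\{L^*\}=\E\{L\delta_\rho(L)\}\to c$ and $\eps\E\{S\}\to\upsilon$. For the third regime, multiply the bound of Lemma~\ref{conc} by $a$ and let $a\to\infty$. This gives $\E\{|\delta_\rho(L)-\eps|\,|L-b|\}\le C$, and hence $\E\{|L-b|\}=o(b)$ under~\eqref{steep}.

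\section{Conclusions}\label{concl}

The heavy-traffic regime of a queue with monotone back-offs is decided by comparing $\delta(i)$ with $h(1/i)$. This confirms the role that~\cite{BBBL} assigns to the ratio $f/\psi$, and shows that the critical rule depends on the service time. If $\PP\{B>x\}$ is of order $x^{-1-\beta}$ with $0<\beta<1$, the critical rule is $i^{-\beta}$. A linear activation rate changes the limit law under finite variance, but for such service times it has no effect in the limit.

The list of limit laws cannot be extended by choosing an irregular service time distribution or an irregular monotone rule. Convergence as $\rho\uparrow1$ forces regular variation, and leaves only the laws $W_{\beta,c}$ and $Z_\beta$. For $\beta>0$ all of them occur, and we have characterized when they do.

Two cases are not settled here. For $Z_0$, the stable law of index one, we have only a necessary condition. Also, our converse statements use the monotonicity in (A3), and we make no claim about them for oscillating rules.

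\appendix
\section{Auxiliary proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{fixed}]
We start with a positivity property. Let $v$ be locally integrable on $[0,\infty)$ with $v=k\cdot(q*v)$. Suppose that, for some $x_0>0$,
\begin{equation}\label{pos}
\int_0^{x_0}q(x-y)v(y)\,dy\ge0\qquad\text{for all }x>x_0 .
\end{equation}
Then $v\ge0$ almost everywhere on $(x_0,\infty)$. Indeed, $u=v^-1_{(x_0,\infty)}$ satisfies $u\le k(x_0)\,q*u$. Choose $t>0$ with $k(x_0)\int_0^tq<1$. Integration over $(x_0,x_0+t)$ shows that $u$ vanishes there, and the argument can be repeated on the following intervals of length~$t$.

For uniqueness, let $p_1,p_2$ be two solutions and $v=k(p_1-p_2)$. Both $kp_i$ have integral one, so $U(x)=\int_0^xv$ vanishes at $0$ and at~$\infty$. If $U\not\equiv0$, we may assume that it has a positive maximum at some~$x_0$. Then $\int_y^{x_0}v\ge0$ for all $y\in[0,x_0]$. Since $y\mapsto q(x-y)$ is positive and increasing, \eqref{pos} holds. So $U(\infty)\ge U(x_0)>0$, a contradiction.

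For existence, let $p$ be the series in \eqref{series} without the constant. It converges for all $x>0$ because $\Lambda\to\infty$, and $kp$ is locally integrable because $\gamma>\beta$. Let $\iota(x)=x^{\beta-1}/\Gamma(\beta)$. For $z>\beta$ we have $\iota*x^{z-\beta-1}=x^{z-1}/\Lambda(z)$, and comparing coefficients gives
\[
p+\iota*p=\iota*(kp).
\]
Laplace transforms show that $q+\iota*q=\iota$. Convolving the display with $q$ therefore gives $\iota*p=(\iota-q)*(kp)$, and subtracting yields $p=q*(kp)$. As $p$ is positive near zero, the positivity property applied to $v=kp$ shows that $p\ge0$. Finally, if $k(x_1)=1/2$, then for all $x$
\[
\int_0^xp\le\int_0^xkp\le\int_0^{x_1}kp+\frac12\int_0^xp .
\]
So $p$ is integrable and can be normalized.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pair}]
Let $\Pi_\rho(dy)=\rho\PP\{\hat A/a\in dy\}/\Delta(a)$. Since $h_\rho'\sim h'$,
\[
\int(\e^{-y}-\e^{-sy})\,\Pi_\rho(dy)=\phi_a(s)+o(1),
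\]
and $\phi_a(2)=1$. The probabilities $\PP\{\hat A=k\}$ are non-increasing in~$k$. Hence $\int_{[0,1]}y\,\Pi_\rho(dy)$ and $\sup_{y\ge1}\Pi_\rho([y,y+1])$ are bounded. By Helly's theorem, along a subsequence $D_\rho\to D$, and $y\,\Pi_\rho(dy)$ converges vaguely on $[0,\infty)$. The limit consists of an atom $\sigma$ at zero and a density $y\ell(y)$ with $\ell$ non-increasing. This gives the limit~$\phi$.

By \eqref{key} and $1/a\le C\Delta(a)$,
\[
\E\{D_\rho(W_\rho)g(W_\rho)\}=\E\Big\{\int\big(\e^{-y}g(W_\rho)-g(W_\rho+y)\big)\Pi_\rho(dy)\Big\}+O(\eps).
\]
As a function of $W_\rho$, the inner integral is uniformly bounded and tends to $\HH g$ locally uniformly. This proves~\eqref{gen}.

If $D(x)=+\infty$ for some $x>w_-$, take $g\ge0$ supported in $(-\infty,x)$ with $\E\{g(W)\}>0$. Then the left side of \eqref{gen} diverges, which is impossible. Similarly $D>-\infty$ on $(-\infty,w_+)$. So $D$ is finite on $(w_-,w_+)$.

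(a) Suppose that $D\ge v$ on an open interval. By \eqref{gen}, $g\mapsto\E\{\HH g(W)-vg(W)\}$ is a positive functional there, and hence a measure. The case $D\le v$ is the same. The line is covered by two open half-lines, one of each kind, so $\mu$ exists. If $g$ is supported in $(-\infty,w_-)$, then $\HH g=0$ on $[w_-,\infty)$, which gives the last assertion.

(b) For a smooth $\chi$ that is bounded and has bounded derivative,
\begin{equation}\label{cut}
\HH(\e^{-s\,\cdot}\chi)(x)=\e^{-sx}\Big(\phi(s)\chi(x)-\sigma\chi'(x)-\int_0^\infty\e^{-sy}(\chi(x+y)-\chi(x))\ell(y)\,dy\Big).
\end{equation}
Let $\phi(s)<v<D(-\infty)$. Choose $\chi$ increasing from $0$ to $1$ over a compact interval inside an open half-line on which $D\ge v$. Put $g(x)=\e^{-sx}(\chi(x+M)-\chi(x))$ with $M>0$. By (a) and \eqref{cut},
\[
v\E\{g(W)\}\le\E\{\HH g(W)\}\le\phi(s)\E\{g(W)\}+C,
\]
where $C$ does not depend on $M$, because $\e^{-s\,\cdot}\chi$ and $\HH(\e^{-s\,\cdot}\chi)$ are bounded. Letting $M\to\infty$ gives $F(s)<\infty$.

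Now suppose $F(s)<\infty$. If $|\chi|,|\chi'|\le1$, then \eqref{cut} is bounded in absolute value by $C\e^{-sx}$. So $\int\e^{-sx}\chi\,d\mu$ is bounded over all such $\chi$ with compact support. On each of the two half-lines in (a), $\mu$ has one sign after a multiple of $P$ is subtracted. Hence $\int\e^{-sx}|\mu|(dx)<\infty$. Letting $\chi\to1$ and $\chi'\to0$ gives the identity by dominated convergence.

(c) We may assume that $\phi(0+)$ is finite. Then
\[
\HH_0g(x)=\HH g(x)-\phi(0+)g(x)=-\sigma g'(x)+\int_0^\infty(g(x)-g(x+y))\ell(y)\,dy,
\]
with $\int\min(y,1)\ell(y)\,dy<\infty$. Let $g$ decrease smoothly from $1$ to $0$ over a compact interval, placed so that $\E\{\HH_0g(W)\}>0$, and let $g_M=g(\cdot-M)$. By dominated convergence, $\E\{\HH_0g_M(W)\}\to0$ as $M\to\pm\infty$. So the integral of $g-g_M$ against $\mu-\phi(0+)P$ is positive for large~$|M|$. The integrand is non-negative for $M<0$ and non-positive for $M>0$. Thus $\mu-\phi(0+)P$ takes both signs, and by (a) so does $D-\phi(0+)$.

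(d) Let $x_+=\sup\{x:D(x)>-\infty\}\ge w_+$. We show that $P$ charges every open subinterval of $(w_-,x_+)$.

Suppose first that $\ell\not\equiv0$. If the claim fails, there is a $P$-null interval $(x_1,x_2)\subset(w_-,x_+)$ with $x_1$ in the support of~$P$. By (a), $\mu$ vanishes on it. But a non-zero $g\ge0$ supported in this interval and close to $x_1$ gives
\[
\E\{\HH g(W)\}=-\E\Big\{\int_0^\infty g(W+y)\ell(y)\,dy\Big\}<0,
\]
a contradiction. If $\ell\equiv0$, then $\sigma=1$ and $P'=P+\mu$ in the sense of distributions. So $P$ has a density $p$ with $p'=(1+D)p$ on $(w_-,x_+)$, and $p$ is positive there.

In both cases $x_+=w_+$, so $D=-\infty$ on $(w_+,\infty)$. On $(w_-,w_+)$, the density $d\mu/dP$ determines $D$ at its continuity points, and $\mu$ depends only on $P$ and~$\phi$.

(e) Suppose that $D(x)<\infty$ for some $x<w_-$. Then $F$ is finite, and $\mu\le CP$ on all of $\R$ by~(a). By (b), $\phi\le C$.
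\end{proof}

\end{document}
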